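\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\G}{\mathfrak G}
\newcommand{\I}{\mathfrak I}
\newcommand{\J}{\mathcal J}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

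\title{Structure theory of naturally reductive Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Storm's structure theorem for naturally reductive spaces without assuming that the dimension is finite. The infinitesimal model of any naturally reductive Hilbert manifold is canonically a $(\mf k,B)$-extension of the product of a flat and a semisimple model, and the simple ideals of the latter complete to $L^*$-algebras. We deduce an isomorphism criterion and an explicit formula for all models.
\end{abstract}
\maketitle

\section{Introduction}
A Riemannian manifold is locally naturally reductive if it has a metric connection whose torsion is totally skew and whose torsion and curvature are parallel. Symmetric spaces, normal homogeneous spaces and many nilmanifolds are examples. The algebraic theory goes back to Kostant \cite{Kostant} and was developed by D'Atri and Ziller \cite{DZ} and by Gordon \cite{Gordon}. Storm introduced $(\mf k,B)$-extensions in \cite{Storm1}. He proved in \cite{Storm2} that every finite dimensional naturally reductive space is in a unique way such an extension of a space whose transvection algebra is the sum of a semisimple and an abelian ideal. This led to the classification in dimensions $7$ and $8$ in \cite{Storm3}.

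The same definition makes sense for Riemannian manifolds modelled on Hilbert spaces. There the published structure results known to us concern two extreme cases. If the curvature vanishes, then the torsion is the bracket of a Hilbert--Lie algebra. These are covered by Schue's theory of $L^*$-algebras \cite{Schue}; for the real forms see \cite{Harpe,Unsain}. If the torsion vanishes, then the space is locally symmetric. Kaup \cite{Kaup} classified the Hermitian symmetric spaces, and Duchesne \cite{Duchesne} the separable symmetric spaces whose curvature operator has a fixed sign. In the presence of both torsion and curvature the transvection algebra comes with no symmetric grading, no Hilbert norm and no Killing form. Kostant's invariant form is in general indefinite, and the holonomy can have continuous spectrum.

\subsection{Results}
Our main result is Theorem \ref{thm:main}. It says that every naturally reductive infinitesimal model on a Hilbert space is canonically a $(\mf k,B)$-extension, by a Hilbert--Lie algebra $\mf k$, of a model whose transvection algebra contains a dense ideal
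\[
\Big(\bigoplus_i \mf l_i\Big)\oplus V .
\]
Here $V$ is a flat factor. Each $\mf l_i$ is either a finite dimensional simple Lie algebra or a classical simple algebra of finite rank operators which completes to a real $L^*$-algebra. We assume neither separability, nor irreducibility, nor any condition on the curvature. In finite dimension this is the main theorem of \cite{Storm2}. Uniqueness and the isomorphism problem are treated in Proposition \ref{prop:iso}. Theorem \ref{thm:formula} goes further and gives the torsion and curvature of every model by an explicit formula in terms of $L^*$-algebras. As in \cite{Storm2}, all results are about infinitesimal models.

We find the fiber as Storm does, from the largest abelian ideal. The main work concerns the base. In finite dimension an algebra without abelian ideals is a sum of simple ideals; here we first have to construct a single simple ideal. To do so we take nilpotent elements from the top of a spectrum, an idea of Schue \cite{Schue}, and use Jordan structures to turn them into extremal elements. The use of extremal elements in Banach Lie algebras follows Fern\'andez L\'opez \cite{FL1,FL2}.

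\section{Preliminaries}
Hilbert spaces are real unless stated otherwise, and of arbitrary dimension. We write $\so(\m)$ for the bounded skew operators on $\m$. The letter $C$ denotes constants which may change from line to line.

\begin{definition}
A \emph{model} on a Hilbert space $\m$ is a pair of bounded skew bilinear maps $T:\m\times\m\to\m$ and $R:\m\times\m\to\so(\m)$ such that $\la T(x,y),z\ra$ is alternating and
\begin{equation}\label{eq:model}
\begin{gathered}
R(x,y)\cdot T=R(x,y)\cdot R=0,\\
\mf S^{x,y,z}\big(R(x,y)z-T(T(x,y),z)\big)=0,\qquad \mf S^{x,y,z}R(T(x,y),z)=0 .
\end{gathered}
\end{equation}
Here $\mf S$ is the cyclic sum. We put $T_x=T(x,\cdot)$.
\end{definition}

The torsion and curvature of a locally naturally reductive Hilbert manifold form a model at each point; they are bounded because they are tensors. By \cite{Klotz} the model determines the manifold locally, and globally among simply connected geodesically complete manifolds.

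As usual, \eqref{eq:model} implies the pair symmetry $\la R(x,y)z,w\ra=\la R(z,w)x,y\ra$. Let
\[
\aut=\{A\in\so(\m):A\cdot T=0,\ A\cdot R=0\}.
\]
This algebra is closed in the weak operator topology. The linear span $\h$ of the $R(x,y)$ and its weak operator closure $\h^w$ are ideals of $\aut$. The bracket
\[
[A+x,A'+y]=[A,A']-R(x,y)+Ay-A'x-T(x,y)
\]
and the norm $\|A+x\|=\|A\|+|x|$ make $\aut\oplus\m$ a Banach Lie algebra. It has the ideals
\[
\g=\h\oplus\m\ \subset\ \g^w=\h^w\oplus\m ,
\]
and $\g$ is the \emph{transvection algebra}. Conversely, let $\mf e\oplus\m$ be a reductive decomposition of a Lie algebra in which $\mf e$ acts through $\so(\m)$. By the Jacobi identity, $T=-[\cdot,\cdot]_\m$ and $R=-\ad[\cdot,\cdot]_{\mf e}$ satisfy \eqref{eq:model}.

If $\h y=0$, then $R(y,\cdot)=0$ by pair symmetry, so the derivation $\ad y$ preserves $\m$. Thus
\begin{equation}\label{eq:fixed}
\h y=0\quad\Longrightarrow\quad T_y\in\aut\ \text{ and }\ [T_y+y,\m]=0 .
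\end{equation}

We give $\g$ a second norm, to which all statements about density in $\g$ refer:
\[
\|A+x\|_1=|x|+\inf\Big\{\sum|y_i||z_i| : A=\sum R(y_i,z_i)\Big\}.
\]
For $u\in\g^w$ and $v\in\g$ we have $\|v\|\le C\|v\|_1$ and $\|[u,v]\|_1\le C\|u\|\|v\|_1$.

\begin{lemma}\label{lem:kostant}
The formula $Q(A+x,[y,z]_\h+w)=\la Ay,z\ra+\la x,w\ra$ defines an invariant bilinear form on $\g^w\times\g$. It is symmetric on $\g$ and identifies $\g^w$ with the dual of $(\g,\|\cdot\|_1)$.
\end{lemma}
\begin{proof}
If $\sum R(y_i,z_i)=0$, then pair symmetry gives $\sum\la Ay_i,z_i\ra=0$ for $A\in\h$, and hence for $A\in\h^w$. So $Q$ is well defined, and it is symmetric on $\g$. Invariance is checked on the summands, as in \cite{Kostant}. A continuous functional on $\h$ is given by a bounded skew form $\la Ay,z\ra$. This $A$ is annihilated by all weakly continuous functionals which annihilate $\h$, so $A\in\h^w$.
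\end{proof}

In particular, an element orthogonal to an ideal of $\g^w$ contained in $\g$ commutes with that ideal. We put $\G=\g^w_\C$, extend $Q$ complex bilinearly, and write $\eta(u,v)=Q(u,\bar v)$.

\begin{lemma}\label{lem:hilbertian}
Let $u\in\g_\C$, and let $U\subset\G$ be a closed subspace on which $\ad u$ is bounded below. Then $U$ is isomorphic to a Hilbert space, and each continuous functional on $U$ is of the form $Q(\cdot,u')$ with $u'\in\g_\C$.
\end{lemma}
\begin{proof}
Since $[A,R(x,y)]=R(Ax,y)+R(x,Ay)$, there are $x_1,\dots,x_n\in\m$ such that $\|[u,A+y]\|\le C(|y|+\sum|Ax_i|)$. So $A+y\mapsto(y,Ax_1,\dots,Ax_n)$ embeds $U$ as a closed subspace of $\m_\C^{n+1}$. Both claims follow.
\end{proof}

\subsection{$(\mf k,B)$-extensions}
A \emph{Hilbert--Lie algebra} $(\mf k,B)$ is a Hilbert space with a bounded Lie bracket for which the inner product $B$ is invariant. Let $(T_0,R_0)$ be a model on $\m_0$, and let $\varphi:\mf k\to\aut_0$ be a bounded homomorphism whose image commutes with $\h_0$. We do not require $\varphi$ to be injective. On $\m=\mf k\oplus\m_0$ put $\psi=\ad\oplus\varphi$, and define $\mu:\m\times\m\to\mf k$ by $B(\mu(x,x'),k)=\la\psi(k)x,x'\ra$. Following \cite{Storm1}, the \emph{$(\mf k,B)$-extension} is given by
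\begin{equation}\label{eq:ext}
\begin{gathered}
T(k,k')=2[k,k'],\qquad T(k,y)=\varphi(k)y,\qquad T(y,y')=T_0(y,y')+\mu(y,y'),\\
R=R_0+\psi\circ\mu ,
\end{gathered}
\end{equation}
for $k,k'\in\mf k$ and $y,y'\in\m_0$, where $R_0$ is extended by zero.

This is a model. Indeed, let $\mf k^*$ be a second copy of $\mf k$. Form the central extension $\g_0\oplus\mf k^*$ with cocycle $-\mu(u_{\m_0},v_{\m_0})^*$, and then the double extension $\mf k\ltimes(\g_0\oplus\mf k^*)$ of \cite{MR}. The subalgebra $\mf k\oplus\h_0$ and its complement $\{k^*-k\}\oplus\m_0$ form a reductive decomposition with the tensors \eqref{eq:ext}.

\subsection{Abelian ideals}
An element $z$ of a Lie algebra is a \emph{sandwich} if $(\ad z)^2=0$. Every element of an abelian ideal is a sandwich. In this subsection $\mf e$ is either $\h^w$ or $\aut$. The next proof shows that sandwiches have constant length; compare \cite{Nikonorov}.

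\begin{lemma}\label{lem:abelian}
The sandwiches of $\mf e\oplus\m$ form an abelian ideal $\mf a$, which contains all abelian ideals. Its projection $\n$ to $\m$ is closed and $\aut$-invariant, and $T(\n,\n)\subset\n$. We have $[\mf a,\n^\perp]=0$ and
\[
\mf a=\{\psi_{\mf a}(x)+x:x\in\n\},\qquad \psi_{\mf a}(x)=\tfrac12T_x|_{\n}\oplus T_x|_{\n^\perp}.
\]
\end{lemma}
\begin{proof}
Let $z=A+x$ be a sandwich. The $\m$-component of $[z,[z,A]]=0$ gives $A^2x=T(x,Ax)$. Pairing with $x$ yields $Ax=0$. Hence $\la[u,z]_\m,z_\m\ra=0$ for all $u\in\mf e\oplus\m$. Automorphisms preserve sandwiches, so $|(e^{t\ad u}z)_\m|$ is constant in $t$. If $x=0$, differentiating with $u\in\m$ gives $A=0$.

If $z'$ is another sandwich, then $e^{t\ad z'}z=z+t[z',z]$, so $[z',z]_\m=0$. Also $[z',z]$ is a sandwich, being the limit of $t^{-1}e^{t\ad z'}z$. So $[z',z]=0$. The closed span $\mf a$ of the sandwiches is therefore abelian. It is invariant under all automorphisms, so it is an $\aut$-invariant ideal, and it consists of sandwiches.

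Let $\n$ be the closure of its projection to $\m$, and let $A+x$ and $A'+x'$ lie in $\mf a$. Polarizing $Ax=0$ gives $Ax'=-A'x$. As the two elements commute, $T(x,x')=2Ax'\in\n$. For $y\in\n^\perp$ the $\m$-component $Ay-T(x,y)$ of $[A+x,y]\in\mf a$ thus lies in $\n\cap\n^\perp$. So $[A+x,y]=0$ and $A=\psi_{\mf a}(x)$. In particular $\|A\|\le C|x|$, so the projection of $\mf a$ is closed.
\end{proof}

\subsection{Inner ideals and extremal elements}
Let $I$ be the complexification of a real Banach Lie algebra $\I$. An \emph{abelian inner ideal} is a subspace $W\subset I$ with $[W,W]=0$ and $[W,[W,I]]\subset W$. An element $e\neq0$ is \emph{extremal} if $[e,[e,I]]=\C e$. We use the following known facts; see \cite{Benkart,FL2,Loos} for (A)--(C).

\begin{enumerate}[(A)]
\item If $(\ad x)^3=0$, then $(\ad x)^2I$ is an abelian inner ideal, and every $y=(\ad x)^2u$ satisfies $(\ad y)^2=(\ad x)^2(\ad u)^2(\ad x)^2$. An extremal element $e$ belongs to an $\mf{sl}_2$-triple $(e,h,f)$.

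\item An abelian inner ideal is a Jordan triple system under $\{x,y,z\}=[[x,\bar y],z]$. Hence $D=\{x,x,\cdot\}$ satisfies $\{D^ax,D^bx,D^cx\}=D^{a+b+c+1}x$.

\item Let $(e,h,f)$ be an $\mf{sl}_2$-triple in $I$ such that $\ad h$ has no eigenvalue larger than $2$. Its $2$-eigenspace $\J$ is a Jordan algebra with unit $e$ under $x\circ y=L_xy=\frac12[[x,f],y]$. The quadratic operators satisfy $U_x\J=(\ad x)^2I$. For an idempotent $p$ we have $U_p\J=\{x:p\circ x=x\}$.

\item (Kleinecke--Shirokov \cite{Kleinecke}.) If $X,Y$ are bounded operators and $[X,Y]$ commutes with $X$, then $[X,Y]$ is quasinilpotent.
\end{enumerate}

Suppose that $\bar e=\varepsilon f$ in (C), with $\varepsilon=\pm1$. Then $x^*=-\frac{\varepsilon}{2}(\ad e)^2\bar x$ is an antilinear involutive automorphism of $\J$, because it is $-\varepsilon$ times the composition of conjugation with the Weyl reflection. For $a=a^*$ we have $[a,f]=\varepsilon[e,\bar a]$, and so
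\begin{equation}\label{eq:real}
i[a,f]\in\I .
\end{equation}

In a representation of $\mf{sl}_2$ by bounded operators, $e$ and $f$ are nilpotent. So the space is a sum of irreducible modules of bounded dimension. By (A) it follows that \emph{an extremal element of an ideal of $I$ is extremal in $I$}: all non-trivial modules for its triple lie in that ideal.

\begin{lemma}\label{lem:top}
Let $\delta\ne0$ be a bounded derivation of $\I$ which generates a bounded group. Then $I$ has a non-zero closed abelian inner ideal $W\subset\delta I$ on which $\delta$ is bounded below. If $\I\subset\so(\m)$ and $\delta=\ad A$ with $A\in\so(\m)$, then $W$ consists of nilpotent operators.
\end{lemma}
\begin{proof}
We use the closed spectral subspaces $I[a,b]$ of the group $e^{t\delta}$, see \cite{Arveson}. Spectra add under equivariant bounded bilinear maps. The spectrum of $-i\delta$ is real and symmetric, with maximum $\lambda>0$. Take $0\ne y\in I[\frac34\lambda,\lambda]$. Then $(\ad y)^3=0$. Let $W=\C y$ if $y$ is a sandwich, and let $W$ be the closure of $(\ad y)^2I$ otherwise. In both cases $W\subset I[\frac12\lambda,\lambda]$, where $\delta$ is invertible. In the last situation of the lemma, $w^n$ has spectrum in $[\frac n2\lambda,\infty)$ for $w\in W$, and so vanishes for large $n$.
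\end{proof}

We call a complex Lie algebra $L$ \emph{standard} in two cases. Either it is simple and finite dimensional, with a fixed compact conjugation $s\mapsto-s^*$. Or it consists of those finite rank operators on an infinite dimensional complex Hilbert space which are traceless, respectively skew for a symmetric or alternating form $(x,Jy)$ with $J$ antiunitary. Every invariant form on $L$ is a multiple of the trace form $\tr$.

A \emph{standard real} algebra is a standard $L$ regarded as a real algebra, or a $*$-stable real form of $L$. Its \emph{Cartan involution} is $\theta s=-s^*$, and its Hilbert--Schmidt completion is a simple real $L^*$-algebra. In infinite dimension the fixed algebra $\q$ of $\theta$ is the finite rank part of one of
\[
\so,\quad \mf{su},\quad \mf u,\quad \mf{sp},\quad \so\oplus\so,\quad \mf s(\mf u\oplus\mf u),\quad \mf{sp}\oplus\mf{sp},
\]
see \cite{Harpe,Unsain}. So in all dimensions $[\q,\q]$ has codimension at most one in $\q$, and it is a direct sum of standard real algebras with $\theta=\mathrm{id}$.

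\section{General form of a model}
A model is of \emph{type I} if $\g^w$ has no non-zero abelian ideal, and of \emph{type II} otherwise. In finite dimension these are the two types of \cite{Storm2}. We first show that type I models are semisimple in a strong sense, and then reduce type II to type I.

\subsection{Type I}
The first two lemmas do not depend on the type.

\begin{lemma}\label{lem:tripotent}
Let $\I$ be a real Banach Lie algebra and let $W\subset\I_\C$ be a closed abelian inner ideal which is isomorphic to a Hilbert space. Suppose that $W$ has an equivalent norm which is invariant under $e^{\ad u}$ for all $u\in\I$ normalizing $W$. Suppose also that $\{x,x,x\}\neq0$ for some $x\in W$. Then $W$ contains an extremal element of $\I_\C$.
\end{lemma}
\begin{proof}
The element $i[x,\bar x]$ is real and normalizes $W$. So $D=\{x,x,\cdot\}$ generates a bounded group $e^{itD}$. After averaging with an invariant mean, $D$ is self-adjoint for an equivalent inner product. Identify the closed span of the $D^nx$ with a space $L^2(\nu)$, so that $x=1$ and $D$ is multiplication by the coordinate $t$. By (B) the triple product is $\{f_1,f_2,f_3\}=tf_1\bar f_2f_3$.

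The triple product is bounded. Applying this to the indicator function of a Borel set $S\subset\{|t|\geq\epsilon\}$ gives $\epsilon\,\nu(S)^{1/2}\le C\nu(S)^{3/2}$. So $\nu(S)=0$ or $\nu(S)\ge\epsilon/C$. Since $Dx\neq0$, the measure has an atom different from $0$. This gives $0\ne e\in W$ with $\{e,e,e\}=2\varepsilon e$, where $\varepsilon=\pm1$. Now $e$ and $f=\varepsilon\bar e$ belong to an $\mf{sl}_2$-triple, and $(\ad e)^3=0$. Let $\J\subset W$ be the Jordan algebra of (C). By \eqref{eq:real}, $e^{itL_a}$ is isometric for $a=a^*$.

Let $e=p_1+\dots+p_n$ be a sum of non-zero orthogonal self-adjoint idempotents. The isometry $e^{i\pi L_{p_j}}$ changes the sign of $p_j$ and fixes the other summands. So $\|\sum\pm p_j\|=\|e\|$ for all signs. As $p_j\circ p_j=p_j$, the $\|p_j\|$ are bounded away from zero. The parallelogram law for an equivalent Hilbert norm now bounds $n$. Choose $n$ maximal and put $p=p_1$.

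Let $a\in U_p\J$ be self-adjoint. As above, the closed algebra generated by $p$ and $a$ is an $L^2$-space on the line, now with the pointwise product. Indicator functions are self-adjoint idempotents in $U_p\J$, so they are orthogonal to $p_2,\dots,p_n$. By maximality the measure is a point mass, so $a\in\R p$. Thus $(\ad p)^2\I_\C=U_p\J=\C p$.
\end{proof}

\begin{lemma}\label{lem:holonomy}
Let $\mf f$ be the real part of the algebra generated by the extremal elements of $\h^w_\C$, and let $\mf z$ be the center of $\h^w$.
\begin{enumerate}[i)]
\item Each extremal element of $\h^w_\C$ has a multiple $e$ lying in an $\mf{sl}_2$-triple $(e,h,f)$ in $\h_\C$ with $f=\pm\bar e$.
\item $\mf f$ is a directed union of finite dimensional compact semisimple algebras.
\item The centralizer of $\mf f$ in $\h^w$ is $\mf z$, and $\mf f+\mf z$ is weakly dense in $\h^w$.
\end{enumerate}
\end{lemma}
\begin{proof}
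On $\h^w_\C$ conjugation is minus the operator adjoint. If $[[x,\bar x],x]=0$, then the self-adjoint operator $[x,\bar x]$ vanishes by (D), so $x$ is normal. Hence $[[x,\bar x],x]\ne0$ for every non-zero nilpotent operator $x$.

\emph{i)} An extremal element $e$ is a nilpotent operator by (A). So $[[e,\bar e],e]=\lambda e$ with $\lambda\ne0$, and $\lambda$ is real because $[e,\bar e]$ is self-adjoint. Now rescale $e$. Since $\h$ is a weakly dense ideal of $\h^w$, we have $\C e=(\ad e)^2\h_\C\subset\h_\C$.

\emph{ii)} Finitely many extremal elements and their conjugates generate a finite dimensional algebra, by \cite{CSUW}. It is perfect by \emph{i)}. Its real part consists of skew operators, so it is compact.

\emph{iii)} The algebra $\mf f$ is invariant under all automorphisms of $\h^w$. So its norm closure and its centralizer $\mf c$ are closed ideals. If $\mf c\neq\mf z$, then some $A\in\h$ acts non-trivially on $\mf c$. Lemma \ref{lem:top} gives an inner ideal $W\subset\mf c_\C$ of nilpotent operators, which is isomorphic to a Hilbert space by Lemma \ref{lem:hilbertian}. Lemma \ref{lem:tripotent}, applied with the operator norm, gives an extremal element $e\in\mf c_\C$. Then $e\in\mf f_\C$, so $[e,\bar e]=0$, contradicting \emph{i)}.

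Finally, average $A\in\h^w$ over the compact group of a subalgebra $\mf f_0$ from \emph{ii)}. The average commutes with $\mf f_0$, has norm at most $\|A\|$, and differs from $A$ by an element of the closure of $\mf f$. A weak cluster point of these averages lies in $\mf c=\mf z$. The density follows.
\end{proof}

For the rest of this subsection the model is of type I.

\begin{lemma}\label{lem:nondeg}
No ideal of $\G$ has a non-zero sandwich.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:abelian} there are no non-zero real sandwiches. Let $E$ be a sandwich of $\G$. As in that proof, $i[E,\bar E]$ is a sandwich, so it vanishes. Apply this to $e^{t\ad u}E$, for $u\in\G$ and $t\in\C$, and take $\partial/\partial t$ at $0$. We get $[[u,E],\bar E]=0$. Thus $\ad\bar E\ad E=0=\ad E\ad\bar E$. So the real and imaginary parts of $E$ are sandwiches, and $E=0$.

If $x$ is a sandwich of an ideal, then $(\ad x)^3=0$ on $\G$. By (A), all elements of $(\ad x)^2\G$ are sandwiches of $\G$. So $x$ is one as well, and $x=0$.
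\end{proof}

Call a closed subspace of $\G$ \emph{positive} if it lies in $\g_\C$ and $\eta$ defines an equivalent Hilbert norm on it. Closed subspaces of $\m_\C$ are positive.

\begin{lemma}\label{lem:positive}
Let $\I$ be a closed ideal of $\g^w$. Every non-zero positive abelian inner ideal $W$ of $\I_\C$ contains an extremal element.
\end{lemma}
\begin{proof}
The form $\eta$ is invariant under real elements. By Lemma \ref{lem:tripotent} it suffices to show that $\{x,x,x\}=0$ implies $x=0$ for $x\in W$. Put $X=\ad x$, $Y=\ad\bar x$ and $Z=[X,Y]$. Then $Z$ commutes with $X$ and $Y$, so it is quasinilpotent. It is self-adjoint on $W$, so $ZW=0$. Since also $XW=0$, we have $XY^2w=0$ for $w\in W$. Therefore
\[
\eta(X^2\bar w,X^2\bar w)=Q(\bar w,X^2Y^2w)=0,
\]
and $X^2\bar w=0$. For $u\in\I_\C$ the element $w=X^2u\in W$ now satisfies $\eta(w,w)=Q(u,X^2\bar w)=0$. So $x$ is a sandwich of $\I_\C$, and $x=0$.
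\end{proof}

The following proposition is the central step.

\begin{proposition}\label{prop:extremal}
If $\I\ne0$ is a closed ideal of $\g^w$, then $I=\I_\C$ contains an extremal element.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{lem:positive}, neither $I$ nor the complexification of a smaller closed ideal has a non-zero positive abelian inner ideal.

Assume first that $[\mf f,\I]=0$. Then $\I\subset\mf z\oplus\m$ by Lemma \ref{lem:holonomy}, and so $[\h^w,\I]\subset\m$. If some $A\in\h^w$ acts non-trivially on $\I$, then Lemma \ref{lem:top} gives an abelian inner ideal inside $\m_\C$, a contradiction. Otherwise $[\I,\I]\perp\h$. Then the closure $\I'$ of $[\I,\I]$ is a non-abelian ideal contained in $\m$, and its inner derivations are skew. Lemma \ref{lem:top}, applied to $\I'$, again gives a contradiction.

So some triple $(e,h,f)$ from Lemma \ref{lem:holonomy} acts non-trivially on $I$. We denote the eigenspaces of $\ad h$ by subscripts, and let $N\geq1$ be the top degree of $I$. Then $I_N\subset\g_\C$ is a closed abelian inner ideal of $I$. The part of $\h^w_\C$ of degree at least $2$ is $\C e$. If $N\ge3$, then $I_N\subset\m_\C$, a contradiction.

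Let $N=1$, and let $a$ be the $\h$-component of an element $x\in I_1$. For every $b\in\h_\C$ of degree $1$ we have $[b,x]=0$. So $[b,a]=0$ and $Q([a,f],b)=0$. It follows that $[a,f]=0$, and hence $a=0$. Again $I_1\subset\m_\C$, a contradiction.

Let $N=2$. Apply (C) to $I+\operatorname{span}\{e,h,f\}$. We obtain a Jordan algebra
\[
\J=I_2+\C e=\C e\oplus(\J\cap\m_\C),
\]
in which $I_2$ is an ideal. The number $\eta(e,e)$ is non-zero, because $Q$ is non-degenerate. It is negative, since otherwise $I_2$ is positive. So $(\J,\eta)$ is a Pontryagin space with one negative square. By \eqref{eq:real}, $L_a$ is $\eta$-self-adjoint for $a=a^*$.

The algebra $\J$ has no non-zero nilpotent elements. Indeed, let $x\ne0$ and $x\circ x=0$. Then $x\in I_2$ and $(\ad x)^2f=0$. The closure of $(\ad x)^2I$ is a non-zero abelian inner ideal of $I$. It lies in $I_2$ and is orthogonal to $f$. So it lies in $\m_\C$, which is impossible.

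Let $a=a^*$, and let $\mathcal A$ be the closed complex algebra generated by $e$ and $a$. It is associative, $*$-stable and again a Pontryagin space with one negative square. By Pontryagin's theorem \cite[Ch.~IX]{Bognar}, $L_a$ has an eigenvector $v\in\mathcal A$ with $\eta(v,v)\le0$. Then $\mathcal A\circ v=\C v$, so we may scale $v$ to be an idempotent. Either $v^*=v$ or $v\circ v^*=0$. Put $p=v$ or $p=v+v^*$, respectively, and put $q=e-p$.

The sum $\mathcal A=p\mathcal A\oplus q\mathcal A$ is orthogonal. So $p\mathcal A=\C v+\C v^*$ is non-degenerate, and therefore contains a negative vector. The eigenspace $U_q\J$ of $L_q$ is orthogonal to $p\mathcal A$, so it is positive. Its intersection with $I_2$ is an abelian inner ideal of $I$, and must vanish. Hence $\dim q\mathcal A\le1$ and $\dim\mathcal A\le3$.

Thus $e\wedge a\wedge a^2\wedge a^3=0$ for self-adjoint $a$. This is a polynomial identity, so it holds on all of $\J$. As there are no nilpotent elements, the algebra generated by any element is spanned by idempotents. Moreover, a family of non-zero orthogonal idempotents has at most three members. So $I_2$ contains a primitive idempotent $p$, and $U_p\J=\C p$. Then $p$ is extremal in $I$, the final contradiction.
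\end{proof}

The next lemma is a case of the socle theory of \cite{DFGG}.

\begin{lemma}\label{lem:simple}
The ideal $L$ generated by an extremal element $E$ of $\G$ is simple, lies in $\g_\C$ and is spanned by extremal elements.
\end{lemma}
\begin{proof}
The operator $(\ad E)^2$ is $Q$-symmetric and has image $\C E$. So $E\in\g_\C$ and
\begin{equation}\label{eq:extremal}
[E,[E,u]]=\lambda\,Q(u,E)E\qquad(u\in\G)
\end{equation}
for some $\lambda\ne0$. Grade $\G$ by an $\mf{sl}_2$-triple through $E$. The spaces $\G_k$ with $k\neq0$ generate $L$ as an algebra, and they lie in every ideal of $L$ which contains $E$. The group $G$ generated by the $\exp\ad\G_k$, $k\ne0$, preserves all ideals of $L$. The span of $G\cdot E$ is an ideal of $L$, so it equals $L$.

Let $I\ne0$ be an ideal of $L$. It is not central, by Lemma \ref{lem:nondeg}, so $Q(I,gE)\neq0$ for some $g\in G$. By \eqref{eq:extremal} we have $gE\in I$. Hence $E\in I$ and $I=L$.
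\end{proof}

\begin{proposition}\label{prop:standard}
Let $L$ be as in Lemma \ref{lem:simple}. Then $\mf l=(L+\bar L)\cap\g$ is isomorphic to a standard real algebra, in such a way that the Cartan involution commutes with $\ad\h^w$.
\end{proposition}
\begin{proof}
The operators $e^{\ad A}$ with $A\in\h^w$ are isometries. If $\dim\mf l<\infty$, they generate a relatively compact group of automorphisms of $\mf l$, and such a group commutes with a Cartan involution.

Let $\dim L=\infty$. A simple Lie algebra in characteristic zero is finitary if it has a derivation whose square is non-zero and of finite rank \cite{BF}. By Baranov's classification \cite{Baranov} there is a non-degenerate pairing $\beta:X\times Y\to\C$ such that one of the following holds.
\begin{enumerate}[(a)]
\item $L$ consists of the traceless elements of $X\otimes Y$, where $(v\otimes w)x=\beta(x,w)v$.
\item $Y=X$, the form $\beta$ is symmetric or alternating, and $L$ consists of the $\beta$-skew elements of $X\otimes X$.
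\end{enumerate}
Put $v\star w=v\otimes w$ in case (a), and let $v\star w$ be twice the skew part of $v\otimes w$ in case (b). On $L$ we have $Q=c\tr$, and $c\ne0$ by \eqref{eq:extremal}.

\emph{Step 1: a Hilbert norm on $X$.} In case (a) choose $v_i,w_i$ with $\beta(v_i,w_j)=\delta_{ij}$, and let $H=v_1\star w_1+3v_2\star w_2-4v_3\star w_3$. In case (b) let $H=v_1\star w_1$ for a hyperbolic pair $v_1,w_1$. Let $X'$ and $Y'$ be the kernels of $H$ on $X$ and $Y$; they have finite codimension. The eigenspaces of $\ad H$ on $\G$ for $-1$ and $1$ are $X'\star w_1$ and $v_1\star Y'$. By Lemma \ref{lem:hilbertian} they are isomorphic to Hilbert spaces, and $Q$ makes each the dual of the other. So $X$ has a Hilbert norm for which $\beta$ identifies $Y$ with $X^*$. In case (b) this identification is bounded by the closed graph theorem. On the two eigenspaces, $\|\cdot\|$ and $\|\cdot\|_1$ are equivalent to the Hilbert norms.

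For $v\in X'$ and $w\in Y'$ we have
\[
[v\star w_1,v_1\star w]=v\star w-\beta(v,w)\,v_1\star w_1 .
\]
So the right hand side has $\|\cdot\|_1$-norm at most $C|v||w|$. Bracketing with fixed elements of $L$ extends this estimate to all $v$ and $w$. The singular value decomposition now gives $\|s\|_1\le C\|s\|_{\rm tr}$ for $s\in L$, where $\|\cdot\|_{\rm tr}$ is the trace norm.

By duality, each $u\in\G$ has a bounded \emph{lift} $\hat u$ on $X$ with $Q(u,s)=c\tr(\hat us)$ for all $s\in L$, which we can choose with $\|\hat u\|\le C\|u\|$. It is unique up to scalars in case (a). In case (b) we require it to be $\beta$-skew, and then it is unique. Invariance of $Q$ gives $[u,s]=[\hat u,s]$. A finite rank operator has distance at least half its norm from the scalars, so
\begin{equation}\label{eq:norms}
C^{-1}\|s\|_{\rm op}\le\|s\|\le C\|s\|_{\rm tr}\qquad(s\in L).
\end{equation}

\emph{Step 2: an invariant conformal class.} Let $\Gamma$ be the group generated by the $e^{\hat A}$, for all lifts of all $A\in\h^w$. For $\gamma\in\Gamma$ and $s\in L$, the operator $\gamma s\gamma^{-1}$ is a lift of an element of norm $\|s\|$. So $\|\gamma s\gamma^{-1}\|_{\rm op}\le C\|s\|_{\rm tr}$, uniformly in $\gamma$.

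Since $\dim X=\infty$, every rank one operator of norm one is a product of two traceless ones of norm one. In case (b), a traceless $v\otimes w$ equals $(v\star w')(v'\star w)$, where $v',w'$ are $\beta$-orthogonal to $v$ and $w$, have uniformly bounded norm, and satisfy $\beta(v',w')=1$. So conjugation by $\Gamma$ is uniformly bounded on rank one operators. This means that $\|\gamma\|\|\gamma^{-1}\|\le C$.

Consider the convex cone of Hermitian forms generated by the $\Gamma$-orbit of the inner product, and close it under pointwise convergence. Its elements satisfy $P(v,v)|w|^2\le C^2P(w,w)|v|^2$. So the non-zero ones are equivalent inner products, and the cone has a compact base. Each compact semisimple subalgebra of $\mf f$ has a unique homomorphic lift, which generates a compact group. By averaging and compactness, the subcone fixed by all these groups is non-zero.

The lifts of $\mf z$ commute with all lifts of $\h^w$, because a scalar commutator vanishes by (D). So their exponentials preserve this subcone. Choose a minimal non-zero closed convex subcone invariant under them. By the Schauder--Tychonoff theorem each of them has an eigenvector in it, and by minimality it acts there as a scalar. We obtain an inner product $P$ for which $e^{t\hat A}$ is conformal for all $A\in\mf f+\mf z$.

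In case (b) these operators preserve $\beta$, so they are unitary. Write $\beta(v,w)=P(v,Jw)$ and replace $P$ by $P(|J|\cdot,\cdot)$, which makes $J$ antiunitary. In both cases $L$ is now standard, and $\tau s=-s^*$ commutes with $\ad(\mf f+\mf z)$. Commutation of $\tau$ with $\ad A$ means that $c^{-1}Q(A,\cdot)$ is real on the fixed algebra of $\tau$. This condition is weakly closed. By Lemma \ref{lem:holonomy} it holds for all $A\in\h^w$. If $\bar L\ne L$, then $\mf l\cong L$ and we are done.

\emph{Step 3: the case $\bar L=L$.} Let $\sigma$ be the conjugation of $L$. Automorphisms of $L$ preserve the trace form, so $N=\sigma\tau$ is symmetric for the Hilbert--Schmidt norm $\|\cdot\|_2$. Extremal elements have rank at most two. By \eqref{eq:norms}, $\|\cdot\|$ and $\|\cdot\|_2$ are equivalent on them. The maps $\sigma$ and $\tau$ permute the extremal elements and preserve $\|\cdot\|$ and $\|\cdot\|_2$, respectively. As these elements span $L$, we get $\|N^ns\|_2\le C_sC^n$ with $C$ independent of $s$. For $\|s\|_2=1$ the Cauchy--Schwarz inequality gives $\|Ns\|_2\le\|N^{2^n}s\|_2^{2^{-n}}$. So $N$ is bounded, and so is $N^{-1}$ by the same argument.

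Thus $|N|^2$ is a positive invertible automorphism of the completion of $L$. Its logarithm acts on bounded bilinear maps by an operator $\Delta$ with real spectrum, so $(e^\Delta-1)/\Delta$ is invertible. Since $e^\Delta$ fixes the bracket, $\Delta$ annihilates it. So all powers $|N|^t$ are automorphisms. They commute with $\ad\h^w$, and they preserve $L$, which is the smallest non-zero ideal of its completion. As in \cite[Thm.~III.7.1]{Helgason}, $|N|^{1/2}\tau|N|^{-1/2}$ commutes with $\sigma$. Its restriction to $\mf l$ is the required involution.
\end{proof}

\begin{theorem}\label{thm:typeI}
A model is of type I if and only if $\g$ contains a dense direct sum $\bigoplus_i\mf l_i$ of ideals of $\g^w$ which are standard real algebras. In that case each $\mf l_i$ satisfies one of the following.
\begin{enumerate}[i)]
\item The Cartan involution is trivial and $Q$ is positive definite on $\mf l_i$.
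\item $\mf l_i=\q_i\oplus\p_i$ orthogonally, where $\q_i$ is the fixed algebra of a Cartan involution, $Q$ is negative definite on $\q_i$, and $\p_i=\mf l_i\cap\m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let the model be of type I, and let the $\mf l_i$ be all ideals given by Proposition \ref{prop:standard}. Their common centralizer in $\g^w$ is a closed ideal without extremal elements, so it vanishes by Proposition \ref{prop:extremal}. Hence no non-zero element of $\g^w$ is orthogonal to their sum, which is therefore dense by Lemma \ref{lem:kostant}. Conversely, an abelian ideal commutes with each simple ideal $\mf l_i$, and so is orthogonal to it. If the sum is dense, the abelian ideal is zero.

On $\mf l_i$ we have $Q=\operatorname{Re}(c\tr)$ with $c\neq0$. If $\mf l_i=\q_i$, then $Q$ is definite and we are done. Otherwise let $\p_i$ be the orthogonal space of $\q_i$ in $\mf l_i$. It is the $(-1)$-eigenspace of $\theta$ if $\mf l_i$ is a real form, and $i\bar c\,\q_i$ if $\mf l_i$ is complex. In both cases $\p_i=[\q_i,\p_i]\neq0$. Since $\h$ preserves $\q_i$, we have $Q(\h,[\q_i,\p_i])=0$, and so $\p_i\subset\m$. Thus $Q$ is positive definite on $\p_i$. By the description of $\p_i$ it is then negative definite on $\q_i$, which gives \emph{ii)}.
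\end{proof}

\subsection{Type II}
Now let $(T,R)$ be any model. A model is \emph{flat} if both of its tensors vanish.

\begin{proposition}\label{prop:base}
Let $\mf e$ be $\h^w$ or $\aut$, and let $\mf a$ and $\n$ be as in Lemma \ref{lem:abelian}. Then $\mf k=\n$ is a Hilbert--Lie algebra under $\frac12T$, and $(T,R)$ is a $(\mf k,B)$-extension of a model on $\m_0=\n^\perp$. This model is the product of a flat model $V$ and a model $\m_1$ of type I. If $\mf e=\aut$, then no non-zero vector of $\m_1$ is fixed by $\aut_1$.
\end{proposition}
\begin{proof}
Write $\psi=\psi_{\mf a}$. Since $\mf a$ is $\aut$-invariant, $[A,\psi(k)]=\psi(Ak)$ for $A\in\aut$. So $[k,k']=\psi(k)k'$ is a Lie bracket on $\n$ for which $\psi$ is a representation by skew operators. Let $B$ be the given inner product and let $\varphi=\psi|_{\m_0}$. The relations $[\mf a,\mf a]=[\mf a,\m_0]=0$ give $R(k,k')=\psi([k,k'])$ and $R(k,y)=0$.

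For $y,y'\in\m_0$ the $\n$-component of $T(y,y')$ is $\mu=\mu(y,y')$. Define $T_0$ and $R_0$ by \eqref{eq:ext}. Then
\begin{equation}\label{eq:quot}
[y,y']=-R_0(y,y')-T_0(y,y')-(\psi(\mu)+\mu).
\end{equation}
All other terms of this equation commute with $\mf a$, so $R_0(y,y')$ does too. It therefore annihilates $\n$ and commutes with $\psi(\mf k)$. By \eqref{eq:quot}, $(T_0,R_0)$ is the model of the reductive decomposition $(\mf e\oplus\m)/\mf a=\mf e\oplus\m_0$. Restriction maps $\aut$ into $\aut_0$, and extension by zero maps $\h_0^w$ into $\mf e$. So $(T,R)$ is the asserted extension.

Let $V$ consist of the $y\in\m_0$ with $T_0(y,\cdot)=0$ and $R_0(y,\cdot)=0$, and let $\m_1$ be its orthogonal complement in $\m_0$. By pair symmetry $\m_0=\m_1\times V$ is a product of models, and $\aut_0$ preserves both factors. Let $\mf a_1$ be the largest abelian ideal of $\g_1^w$. By Lemma \ref{lem:abelian}, an element $y\in\mf a_1\cap\m_1$ has $T_0(y,\cdot)=0$ and $R_0(y,\cdot)=0$. So $\mf a_1\cap\m_1=0$.

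For $A+y\in\mf a_1$ and $k\in\mf k$ we get $\varphi(k)y=[\varphi(k),A+y]\in\mf a_1\cap\m_1=0$. Hence $\mu(y,\cdot)=0$. By \eqref{eq:quot}, brackets of $\mf a_1$ with $\h_0^w\oplus\m_0$ are the same in $\g_0^w$ and in $\mf e\oplus\m$. Moreover $\mf a_1$ commutes with $\mf a$ and is normalized by $\mf e$. So $\mf a_1$ is an abelian ideal of $\mf e\oplus\m$, and $\mf a_1\subset\mf a$. Its projection to $\m$ is orthogonal to $\n$, so $\mf a_1=0$.

Finally let $\mf e=\aut$. A vector $y\in\m_1$ fixed by $\aut_1$ is fixed by $\aut$. By \eqref{eq:fixed}, $T_y+y$ is central in $\aut\oplus\m$. So $y\in\n$, and $y=0$.
\end{proof}

For $\mf e=\h^w$ we call $\n$ the \emph{canonical fiber direction} and $\m_0$ the \emph{canonical base}, as in \cite{Storm2}. Proposition \ref{prop:base} and Theorem \ref{thm:typeI} together prove the main result.

\begin{theorem}\label{thm:main}
Every model on a Hilbert space is the $(\mf k,B)$-extension of its canonical base by the Hilbert--Lie algebra on its canonical fiber direction. The transvection algebra of the canonical base is $\g_1\oplus V$, where $V$ is a flat factor and $\g_1$ contains a dense direct sum of simple ideals. Each of these ideals is a standard real algebra, and so completes to a simple real $L^*$-algebra.
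\end{theorem}

\begin{remark}
Extensions are more varied than in finite dimension. For example, $\mf k=\R$ can act on $V=L^2([1,2],\C)$ as multiplication by $it$, and then the holonomy has no irreducible submodule in $V$. Also $\mf k=\mf{su}(2)$ can act diagonally on the Hilbert sum of infinitely many copies of $\mf{su}(2)$, and this action is by outer derivations.

The boundedness of the tensors cannot be dropped. On $C^\infty(S^1,\mf{su}(2))$ with the $L^2$ inner product, the pair $T=-[\cdot,\cdot]$, $R=0$ satisfies \eqref{eq:model}. This Lie algebra has no simple ideal and no non-zero abelian ideal.
\end{remark}

\section{Isomorphism criterion and explicit formula}
We first determine which extensions occur in Theorem \ref{thm:main}. The following extends the criteria of \cite[Sec.~4]{Storm2}.

\begin{proposition}\label{prop:iso}
Let $(T,R)$ be a $(\mf k,B)$-extension of $\m_0=\m_1\times V$, with $\m_1$ of type I and $V$ flat. Then $\m_0$ is its canonical base if and only if
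\begin{enumerate}[i)]
\item $\psi(\mf k)\subset\h^w$, and
\item no non-zero $y\in\m_0$ fixed by $\h_0$ and $\varphi(\mf k)$ satisfies $T_y\in\h^w$.
\end{enumerate}
Two extensions with these properties are isomorphic if and only if there are an isomorphism $\tau:\m_0\to\m_0'$ of models and an isometric Lie algebra isomorphism $\lambda:\mf k\to\mf k'$ such that $\varphi'(\lambda k)=\tau\varphi(k)\tau^{-1}$ for all $k$.
\end{proposition}
\begin{proof}
Let $\mf a\subset\g^w$ and $\n$ be as in Lemma \ref{lem:abelian}. If $\n=\mf k$, then $\psi=\psi_{\mf a}$, which gives \emph{i)}. A vector $y$ violating \emph{ii)} would give the central element $T_y+y$ of $\g^w$, and so would lie in $\n$.

Conversely, assume \emph{i)} and \emph{ii)}. The algebra $\h^w$ preserves $\mf k$ and $T$. So $\mf d=\{\psi(k)+k\}$ is an abelian ideal of $\g^w$ by \eqref{eq:ext}, and $\mf d\subset\mf a$. Let $y\in\n\cap\m_0$. The quotient $\g^w/\mf d=\h^w\oplus\m_0$ contains $\g_1^w$ as an ideal. As $\m_1$ is of type I, the abelian ideal $\mf a/\mf d$ meets it trivially and hence commutes with it. Therefore $\h_0y=0$. Next,
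\[
T(k,y)=\psi(k)y=\psi_{\mf a}(k)y=\tfrac12T(k,y),
\]
so $\varphi(\mf k)y=0$. Thus $\h^wy=0$, and $T(x,y)=2\psi_{\mf a}(x)y=0$ for all $x\in\n$. So $T_y=\psi_{\mf a}(y)\in\h^w$, and $y=0$ by \emph{ii)}.

An isomorphism of models preserves the canonical fiber direction. By \eqref{eq:ext} it is therefore of the form $\lambda\oplus\tau$ with the stated properties. The converse is clear.
\end{proof}

Theorem \ref{thm:typeI} describes a dense ideal of the transvection algebra, but not yet the model. To describe the model itself we use the following data.

\begin{definition}\label{def:datum}
An \emph{$L^*$-datum} consists of:
\begin{enumerate}[i)]
\item a Hilbert--Lie algebra $(\mf u,Q)$ which is a Hilbert sum of simple ones, and a closed subalgebra $\mf b\subset\mf u$;
\item a direct sum $\mf l_-$ of standard real algebras with an invariant form $Q$ which is negative definite on the fixed algebra $\q$ of the Cartan involution; we put $\p=\q^\perp$ and write $[\q,\q]=\bigoplus_j\q_j$ with $\q_j$ simple;
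\item a homomorphism $\rho:[\q,\q]\to\mf b$ such that the closure of each $\rho(\q_j)$ is an ideal of $\mf b$, and $Q(\rho k,\rho k)=-t_jQ(k,k)$ for $k\in\q_j$, with constants $0\le t_j<1$.
\end{enumerate}
The form $Q$ is positive definite on the subspace
\[
\m^\circ=\mf b^\perp\oplus\p\oplus\bigoplus_j\{\rho k+t_jk:k\in\q_j\}\ \subset\ \mf u\oplus\mf l_- .
\]
The datum is \emph{bounded} if $Q([x,y],z)$ and $Q([x,y],[z,w])$ are bounded on $\m^\circ$. In that case we define $T$ and $R$ on the completion of $\m^\circ$ by
\begin{equation}\label{eq:formula}
\la T(x,y),z\ra=-Q([x,y],z),\qquad \la R(x,y)z,w\ra=\la T(x,y),T(z,w)\ra-Q([x,y],[z,w]).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:formula}
Every bounded $L^*$-datum defines a model. Every model on a Hilbert space is a $(\mf k,B)$-extension of the product of a flat model and the model of a bounded $L^*$-datum. Thus \eqref{eq:ext} and \eqref{eq:formula} give exactly the naturally reductive models on Hilbert spaces.
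\end{theorem}
\begin{proof}
Let a bounded datum be given. Replace each simple ideal of $\mf l_-$ by its $L^*$-completion, and extend $\rho$ to the closure of each $\q_j$. For a finite set $F$ of indices with $t_j\ne0$, let $\m^F$ be defined like $\m^\circ$, but using only $j\in F$. Denote by $q_j$ and $b_j$ the components in the closures of $\q_j$ and $\rho(\q_j)$. Then the subalgebra
\[
\{(b,q)\in\mf b\oplus\q: b_j=\rho q_j\text{ for }j\in F\}
\]
is an orthogonal complement of $\m^F$. This reductive decomposition gives tensors $(T^F,R^F)$ which satisfy \eqref{eq:model} and are given by \eqref{eq:formula} on $\m^F$. If $\pi$ is the orthogonal projection onto the closure of $\m^F$, then
\[
T^F=\pi T,\qquad R^F(x,y)z=\pi\big(R(x,y)z-T((1-\pi)T(x,y),z)\big).
\]
These tensors are uniformly bounded and converge pointwise in norm to $T$ and $R$ as $F$ grows. So $(T,R)$ is a model.

For the second claim we apply Proposition \ref{prop:base} with $\mf e=\aut$. It remains to treat a model of type I in which $\aut$ fixes no non-zero vector. Let $\mf l_+$ and $\mf l_-$ be the sums of the ideals of the first and second kind in Theorem \ref{thm:typeI}. That theorem shows that each $\p_i$ and $\q_i$ is $\aut$-invariant.

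\emph{Step 1: the algebra $\mf u$.} Each simple ideal in $\mf l_+$ is a directed union of finite dimensional compact simple algebras whose long root vectors $E$ are extremal in $\G$. On such an algebra the bracket has $Q$-norm at most the length $|\alpha|$ of a long root, and \eqref{eq:extremal} holds with $|\lambda|=|\alpha|^2$. Hence $|\alpha|^2|Q(E,u)|\le C\|E\|\|u\|_1$ for all $u\in\g_\C$. By Lemma \ref{lem:kostant}, $|\alpha|$ is uniformly bounded. So the $Q$-completion $\mf u$ of $\mf l_+$ is a Hilbert--Lie algebra.

Let $\g_+$ be the closure of $\mf l_+$ in $\g$. The inclusion $\mf l_+\subset\mf u$ extends to a homomorphism $\g_+\to\mf u$ which preserves $Q$. It is injective, because its kernel is orthogonal to $\mf l_+\oplus\mf l_-$. Since this sum is dense,
\begin{equation}\label{eq:plus}
u\in\g^w,\ u\perp\mf l_-\quad\Longrightarrow\quad[u,\g]\subset\g_+ .
\end{equation}

\emph{Step 2: the map $\rho$.} For $k\in\q$ the element $[k_\h,k]$ lies in $\q\cap\m=0$, so $k_\h k_\m=0$. Hence $\la[k',k]_\m,k_\m\ra=0$ for all $k'\in\q$, and the form $\la k_\m,k'_\m\ra$ on $\q$ is invariant. So there are $c_j\geq0$ such that $\la k_\m,k'_\m\ra=-c_jQ(k,k')$ for $k\in\q_j$ and $k'\in\q$. Put
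\[
\rho k=\frac{k_\h}{1+c_j}-k,\qquad t_j=\frac{c_j}{1+c_j}\qquad(k\in\q_j).
\]
Then $\rho k$ is orthogonal to $\q$ and $\p$, so it commutes with $\mf l_-$. Since $\rho$ is $\h^w$-equivariant,
\[
[\rho k,\rho k']=[\rho k+k,\rho k']=\rho[\rho k+k,k']=\rho[k,k'].
\]
So $\rho$ is a homomorphism. Its image is perfect, and lies in $\g_+$ by \eqref{eq:plus}. A direct computation gives
\[
Q(\rho k,\rho k)=-t_jQ(k,k),\qquad k_\m=-(1+c_j)(\rho k+t_jk).
\]

Let $\m_*$ be the closed span of the $k_\m$ with $k\in[\q,\q]$. The projection of $\q_i$ to $\m\ominus\m_*$ is $\aut$-invariant and has dimension at most one. So it is fixed by $\aut$, and hence zero. Therefore $\m$ is the orthogonal sum of $\m_*$, the closure of $\p$, and $\m_+=\m\cap\mf l_-^\perp$.

\emph{Step 3: $\m_+\subset\g_+$.} The space $\m'=\m_+\ominus(\m_+\cap\g_+)$ is $\aut$-invariant. By \eqref{eq:plus} we have $\h\m'\subset\m'\cap\g_+=0$. So $T_y\in\aut$ and $\ad y=-T_y$ on $\m$ for $y\in\m'$, by \eqref{eq:fixed}. In the same way $T_y\m'=0$, so these operators commute. For $A\in\aut$ the skew operator $[A,T_y]=T_{Ay}$ thus commutes with $T_y$, and it vanishes by (D). Then $Ay$ is central in $\g^w$, so $Ay=0$. Hence $y=0$.

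\emph{Step 4: the algebra $\mf b$.} The closure of the subalgebra $\h^w+\mf l_-$ in $\g^w$ is $\mf r=\h^w\oplus(\m\ominus\m_+)$. So $\g_+=\m_+\oplus(\g_+\cap\mf r)$ orthogonally. The closure $\mf b$ of $\g_+\cap\mf r$ in $\mf u$ is a subalgebra with $\mf b^\perp=\m_+$. It contains $\rho(\q_j)$, which is normalized by $\h^w+\mf l_-$. By the estimate $\|[u,v]\|_1\le C\|u\|\|v\|_1$, the closure of $\rho(\q_j)$ is an ideal of $\mf b$.

We have constructed an $L^*$-datum. Under the inclusions $\g\supset\g_+\oplus\mf l_-\subset\mf u\oplus\mf l_-$, its space $\m^\circ$ is a dense subspace of $\m$. The equations \eqref{eq:formula} hold in $\g$ by the definition of $Q$. So the datum is bounded and defines the given model.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arveson} W.~Arveson, On groups of automorphisms of operator algebras, J. Funct. Anal. 15 (1974), 217--243.
\bibitem{Baranov} A.~A. Baranov, Finitary simple Lie algebras, J. Algebra 219 (1999), 299--329.
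\bibitem{Benkart} G.~Benkart, On inner ideals and ad-nilpotent elements of Lie algebras, Trans. Amer. Math. Soc. 232 (1977), 61--81.
\bibitem{Bognar} J.~Bogn\'ar, Indefinite inner product spaces, Springer, 1974.
\bibitem{BF} M.~Bre\v sar and A.~Fern\'andez L\'opez, On a class of finitary Lie algebras characterized through derivations, Proc. Amer. Math. Soc. 138 (2010), 4161--4166.
\bibitem{CSUW} A.~M. Cohen, A.~Steinbach, R.~Ushirobira and D.~Wales, Lie algebras generated by extremal elements, J. Algebra 236 (2001), 122--154.
\bibitem{DZ} J.~E. D'Atri and W.~Ziller, Naturally reductive metrics and Einstein metrics on compact Lie groups, Mem. Amer. Math. Soc. 18 (1979), no.~215.
\bibitem{DFGG} C.~Draper, A.~Fern\'andez L\'opez, E.~Garc\'ia and M.~G\'omez Lozano, The socle of a nondegenerate Lie algebra, J. Algebra 319 (2008), 2372--2394.
\bibitem{Duchesne} B.~Duchesne, Infinite dimensional Riemannian symmetric spaces with fixed-sign curvature operator, Ann. Inst. Fourier 65 (2015), 211--244.
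\bibitem{FL1} A.~Fern\'andez L\'opez, Banach--Lie algebras with extremal elements, Q. J. Math. 62 (2011), 115--129.
\bibitem{FL2} A.~Fern\'andez L\'opez, Jordan structures in Lie algebras, Math. Surveys Monogr. 240, Amer. Math. Soc., 2019.
\bibitem{Gordon} C.~S. Gordon, Naturally reductive homogeneous Riemannian manifolds, Canad. J. Math. 37 (1985), 467--487.
\bibitem{Harpe} P.~de la Harpe, Classical Banach--Lie algebras and Banach--Lie groups of operators in Hilbert space, Lecture Notes in Math. 285, Springer, 1972.
\bibitem{Helgason} S.~Helgason, Differential geometry, Lie groups, and symmetric spaces, Amer. Math. Soc., 2001.
\bibitem{Kaup} W.~Kaup, \"Uber die Klassifikation der symmetrischen hermiteschen Mannigfaltigkeiten unendlicher Dimension I, II, Math. Ann. 257 (1981) and 262 (1983).
\bibitem{Kleinecke} D.~C. Kleinecke, On operator commutators, Proc. Amer. Math. Soc. 8 (1957), 535--536.
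\bibitem{Klotz} M.~Klotz, Banach symmetric spaces, arXiv:0911.2089.
\bibitem{Kostant} B.~Kostant, On differential geometry and homogeneous spaces II, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 354--357.
\bibitem{Loos} O.~Loos, Jordan pairs, Lecture Notes in Math. 460, Springer, 1975.
\bibitem{MR} A.~Medina and P.~Revoy, Alg\`ebres de Lie et produit scalaire invariant, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 553--561.
\bibitem{Nikonorov} Yu.~G. Nikonorov, Geodesic orbit manifolds and Killing fields of constant length, Hiroshima Math. J. 43 (2013), 129--137.
\bibitem{Schue} J.~R. Schue, Cartan decompositions for $L^*$ algebras, Trans. Amer. Math. Soc. 98 (1961), 334--349.
\bibitem{Storm1} R.~Storm, A new construction of naturally reductive spaces, Transform. Groups 23 (2018), 527--553.
\bibitem{Storm2} R.~Storm, Structure theory of naturally reductive spaces, arXiv:1810.02616.
\bibitem{Storm3} R.~Storm, The classification of 7- and 8-dimensional naturally reductive spaces, arXiv:1810.03396.
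\bibitem{Unsain} I.~Unsain, Classification of the simple separable real $L^*$-algebras, J. Differential Geom. 7 (1972), 423--451.
\end{thebibliography}

\end{document}
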